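\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\title{Paths, matchings, and the characteristic polynomials of \\ Hermitian matrices of roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\zeta$ be a root of unity.
Greaves and Woo bounded the number of residue classes, modulo powers of $1-\zeta$, of characteristic polynomials of Hermitian matrices whose entries are powers of $\zeta$.
We give a short, self-contained proof of all their bounds from a single determinant expansion.
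The hardest case follows from an explicit quadratic congruence for the coefficients, which we obtain by superimposing two matchings of a graph.
\end{abstract}

\section{Introduction}

Let $\zeta$ be a root of unity of order $q \geqslant 2$, and put
\[
\pi := 1-\zeta, \qquad \rho := (1-\zeta)(1-\zeta^{-1}), \qquad R := \mathbb Z[\zeta+\zeta^{-1}].
\]
We write $\mathcal H_n(q)$ for the set of $n \times n$ Hermitian matrices in which every entry is a power of $\zeta$.
As usual, $I$ and $J$ are the identity and all-ones matrices.
If $H \in \mathcal H_n(q)$ has \textbf{unit diagonal}, that is, every diagonal entry is $1$, then $H-I$ is called a $q$\textbf{-Seidel matrix}.
These matrices arise from equiangular lines and equiangular tight frames.
Congruences for their characteristic polynomials have been used to show that certain systems of lines do not exist~\cite{GY19}.

For $H \in \mathcal H_n(q)$, the polynomial $\Char_H(x) := \det(xI-H)$ belongs to $R[x]$.
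Let $\mathcal X_n(q,e)$ be the image of $\{\Char_H(x) \mid H \in \mathcal H_n(q)\}$ in $R[x]/\rho^eR[x]$, and let $\mathcal X'_n(q,e)$ be the analogous set for $q$-Seidel matrices of order $n$.
For $q=2$ we have $\rho=4$, and the parameter $e/2$ stands for the modulus $2^e$.
Our purpose is to give a simpler proof of the two main theorems of Greaves and Woo~\cite{GW}.

\begin{theorem}[{\cite[Theorem 1.2]{GW}}]
\label{thm:main}
The following bounds hold for all positive integers $n$, $e$, and $f$:
\begin{enumerate}
\item[(a)] $|\mathcal X_n(2,e/2)| \leqslant 2^{\lfloor e^2/2\rfloor-e+1}$ for $n$ even;
\item[(b)] $|\mathcal X_n(2,e/2)| \leqslant 2^{\lceil e^2/2\rceil-e+1}$ for $n$ odd;
\item[(c)] $|\mathcal X_n(p^f,e)| \leqslant p^{(e-1)^2}$ for $p$ an odd prime;
\item[(d)] $|\mathcal X_n(2^f,e)| \leqslant 2^{(e-1)(e-2)+\lceil 2^{2-f}e\rceil-1}$ for $f>1$ and $n$ even;
\item[(e)] $|\mathcal X_n(2^f,e)| \leqslant 2^{(e-1)^2+\lceil 2^{2-f}e\rceil-1-\lfloor e/4\rfloor}$ for $f>1$ and $n$ odd.
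\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{GW}}]
\label{thm:seidel}
The following bounds hold for all positive integers $n$, $e$, and $f$:
\begin{enumerate}
\item[(a)] $|\mathcal X'_n(2,e/2)| \leqslant 2^{(e-2)(e-3)/2}$ for $n$ even;
\item[(b)] $|\mathcal X'_n(2,e/2)| \leqslant 2^{(e^2-5e+8)/2}$ for $n$ odd;
\item[(c)] $|\mathcal X'_n(p^f,e)| \leqslant p^{(e-1)^2}$ for $p$ an odd prime;
\item[(d)] $|\mathcal X'_n(2^f,e)| \leqslant 2^{(e-1)(e-2)}$ for $f>1$ and $n$ even;
\item[(e)] $|\mathcal X'_n(2^f,e)| \leqslant 2^{(e-1)^2-\lfloor e/4\rfloor}$ for $f>1$ and $n$ odd.
\end{enumerate}
\end{theorem}

Parts (a) and (b) of Theorem~\ref{thm:seidel} are due to Greaves and Yatsyna~\cite{GY19} and are quoted in \cite{GW}; we prove them here as well.
Greaves and Phan~\cite{GP25} have shown that these two bounds are attained when $e \geqslant 3$ and $n$ is large.

Most of the work in \cite{GW} goes into part (e).
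There, a trace congruence of Harary and Schwenk~\cite{HS79} is first extended to weighted graphs by analysing the orbits of a dihedral group on closed walks.
The matrix is then switched so that an associated graph becomes an Euler graph.
Finally, traces are converted into coefficients by means of Newton's identities and $2$-adic estimates for multinomial coefficients.
The outcome \cite[Theorem 6.13]{GW} is a congruence whose terms are indexed by integer partitions.
Our proof needs none of these steps.
We interpret the coefficients directly in terms of matchings, and obtain the following quadratic congruence instead.

\begin{theorem}
\label{thm:quadratic}
Let $n$ be odd, $q$ be a power of $2$, and $H \in \mathcal H_n(q)$.
If $q=2$, assume that $H$ has unit diagonal.
Write $\Char_H(x)=\sum_{k=0}^n a_kx^{n-k}$ and put $a_k=0$ for $k>n$.
Then each $\alpha_k := a_k/\pi^{2\lfloor k/2\rfloor}$ belongs to $\mathbb Z[\zeta]$ and, for all $j \geqslant 2$,
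\[
\alpha_{4j-1} \equiv \alpha_{2j}+\alpha_{2j+1}+\sum_{i=1}^{j-1}\alpha_{2i+1}\alpha_{4j-2i-1} \pmod{\pi}.
\]
\end{theorem}

For example, $\alpha_7 \equiv \alpha_4+\alpha_5+\alpha_3\alpha_5 \pmod \pi$.

From \cite{GY19,GW} we retain the comparison of $H$ with $J$, the residue graph, and the plan of counting one coefficient at a time.
Our combinatorial tools are classical.
The expansion of a determinant by cycles goes back to Harary~\cite{Harary62} and Sachs~\cite{Sachs64}, and the expansion of a cofactor by paths can be found in \cite[Chapter 4]{Godsil93}.
Superimposing two matchings is a standard device in the theory of the matching polynomial~\cite{Godsil93,HL72}.
We also mention that Spier~\cite{Spier25} has suggested Sachs' expansion as an alternative to traces in a related problem about graph spectra modulo $4$.

Section~\ref{sec:prelims} contains the arithmetic that we need.
In Section~\ref{sec:paths}, we expand the coefficients of $\Char_H(x)$ by paths, which already gives Theorem~\ref{thm:main} (a)--(d) and Theorem~\ref{thm:seidel} (c) and (d).
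In Section~\ref{sec:matchings}, we prove Theorem~\ref{thm:quadratic} and deduce part (e) of both theorems.
Section~\ref{sec:real} treats the two bounds of Greaves and Yatsyna by the same method.

\section{Algebraic preliminaries}
\label{sec:prelims}

From now on, $q=p^f$ is a prime power, and divisibility and congruences are taken in $\mathbb Z[\zeta]$.
Observe that
\[
\bar\pi=-\bar\zeta\pi, \qquad \rho=\pi+\bar\pi=-\bar\zeta\pi^2, \qquad R=\mathbb Z[\rho].
\]
Apart from basic linear algebra, the following textbook facts are all that we use without proof.
They are trivial for $q=2$, where $\pi=2$.

\begin{proposition}[{\cite[Chapters 1 and 2]{Washington97}}]
\label{pro:facts}
We have $\mathbb Z[\zeta]\cap\mathbb R=R$ and $\mathbb Z[\zeta]/\pi\mathbb Z[\zeta]\cong\mathbb Z/p\mathbb Z$.
Moreover, $p$ is a unit multiple of $\pi^{\phi(q)}$, where $\phi(q)=(p-1)p^{f-1}$.
\end{proposition}

Our first lemma concerns real elements (cf.\ \cite[Section 2]{GW}).

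\begin{lemma}
\label{lem:real}
Let $q>2$.
If $z\in R$ is divisible by $\pi^k$ then $z\in\rho^{\lceil k/2\rceil}R$.
Furthermore, $|\rho^iR/\rho^eR|=p^{e-i}$ for $0\leqslant i\leqslant e$.
\end{lemma}
\begin{proof}
Each $z\in R=\mathbb Z[\rho]$ is congruent modulo $\rho$ to an integer.
If $\pi$ divides $z$ then this integer is divisible by $p$, and hence by $\rho$, since $\phi(q)\geqslant 2$.
Thus $R\cap\pi\mathbb Z[\zeta]=\rho R$.
The first assertion follows by considering $z/\rho^{\lfloor k/2\rfloor}\in R$.
The second follows because $\rho^iR/\rho^{i+1}R\cong R/\rho R\cong\mathbb Z/p\mathbb Z$.
\end{proof}

The second lemma concerns the sum of an element and its conjugate (cf.\ \cite[Lemma 6.6]{GW}).

\begin{lemma}
\label{lem:conj}
Let $q$ be a power of $2$ and let $w\in\pi^l\mathbb Z[\zeta]$.
Then $\pi^{l+1}$ divides $w+\bar w$.
If $l$ is odd then
\[
\frac{w+\bar w}{\pi^{l+1}}\equiv\frac{w}{\pi^l}\pmod\pi.
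\]
\end{lemma}
\begin{proof}
Since $\pi$ divides $2$, the difference $\zeta-\bar\zeta=\rho-2\pi$ is divisible by $\pi^2$.
So every element of $\mathbb Z[\zeta]$ is congruent to its conjugate modulo $\pi^2$.
Writing $w=\pi^ly$, we obtain
\[
\frac{w+\bar w}{\pi^l}=y+(-\bar\zeta)^l\bar y\equiv\left(1+(\pi-1)^l\right)y\pmod{\pi^2}.
\]
The factor $1+(\pi-1)^l$ is divisible by $\pi$, and for odd $l$ it is congruent to $l\pi\equiv\pi$ modulo $\pi^2$.
\end{proof}

\section{Determinants, paths, and their weights}
\label{sec:paths}

In this section, we derive the expansion on which all of our proofs rest.
Fix $H\in\mathcal H_n(q)$ and write $\Char_H(x)=\sum_{k=0}^na_kx^{n-k}$, with $a_k=0$ for $k>n$.
The matrix $Z:=J-H$ is Hermitian and its entries are divisible by $\pi$.
For $T\subseteq\{1,\dots,n\}$, let $Z_T$ be the principal submatrix with rows and columns in $T$, where $\det Z_\emptyset=1$, and put
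\[
b_k:=\sum_{|T|=k}\det Z_T.
\]

A \textbf{path} will always be undirected and have at least one edge, and its vertices will be distinct elements of $\{1,\dots,n\}$.
The \textbf{weight} of the path $P$ with successive vertices $v_0,\dots,v_l$ is
\[
\wt(P):=w+\bar w,\qquad\text{where } w=Z_{v_0,v_1}Z_{v_1,v_2}\cdots Z_{v_{l-1},v_l}.
\]
Traversing $P$ in the other direction interchanges $w$ and $\bar w$.

\begin{lemma}
\label{lem:expansion}
For all $k\geqslant1$, we have
\begin{equation}
\label{eqn:expansion}
a_k=b_k-(n-k+1)b_{k-1}+\sum_{(P,T)}(-1)^{|V(P)|}\wt(P)\det Z_T,
\end{equation}
where the sum is over all paths $P$ and sets $T$ disjoint from $V(P)$ such that $|V(P)|+|T|=k$.
\end{lemma}
\begin{proof}
The coefficient $a_k$ is the sum of $\det(Z_U-J)$ over all $k$-subsets $U$ of $\{1,\dots,n\}$.
Expand each determinant by linearity in its rows.
Terms that take two or more rows from $-J$ vanish, and the terms that take none add up to $b_k$.

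To the term that takes just row $v$ from $-J$, apply Leibniz's formula.
A permutation of $U$ consists of a cycle $(v_0,\dots,v_l)$ with $v_l=v$, together with a permutation of the set $T$ of remaining elements.
The permutations with a given such cycle contribute
\[
(-1)^{l+1}Z_{v_0,v_1}\cdots Z_{v_{l-1},v_l}\det Z_T.
\]
Now sum over $U$ and $v$.
For $l=0$, each $(k-1)$-set $T$ occurs $n-k+1$ times.
For $l\geqslant1$, each pair $(P,T)$ occurs once for each direction of $P$.
\end{proof}

\begin{corollary}
\label{cor:div}
For all $k\geqslant1$, the coefficient $a_k$ is divisible by $\pi^{k-1}$.
If $q$ is a power of $2$ then
\[
a_k\equiv-(n-k+1)b_{k-1}\pmod{\pi^k},
\]
and so $\pi^k$ divides $a_k$ whenever $n+k$ is odd.
\end{corollary}
\begin{proof}
In \eqref{eqn:expansion}, each $\det Z_T$ is divisible by $\pi^{|T|}$, each $b_i$ by $\pi^i$, and each $\wt(P)$ by $\pi^{|V(P)|-1}$.
If $q$ is a power of $2$ then $\wt(P)$ is divisible by $\pi^{|V(P)|}$, by Lemma~\ref{lem:conj}.
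\end{proof}

To bound the number of classes of $\Char_H(x)$, we choose the classes of $a_1,a_2,\dots$ in turn and multiply the numbers of choices.
The first two coefficients can be dealt with once and for all.

\begin{remark}
\label{rem:top}
We have $a_1=-\tr H$ and, since $\tr H^2=n^2$, also $a_2=(a_1^2-n^2)/2$.
If $H$ has unit diagonal then $(a_1,a_2)=(-n,0)$.
This is always the case when $q$ is odd.
It is also the only case needed for Theorem~\ref{thm:seidel}, because $\Char_{H-I}(x)=\Char_H(x+1)$ and the substitution $x\mapsto x+1$ permutes the residue classes.

In the remaining parts of Theorem~\ref{thm:main}, $a_1$ is an integer with the same parity as $n$.
By Proposition~\ref{pro:facts}, the integers divisible by the modulus are the multiples of $2^g$, where $g=e$ in parts (a) and (b) and $g=\lceil2^{2-f}e\rceil$ in parts (d) and (e).
The class of $a_1$ modulo $2^g$ determines $a_1^2$ modulo $2^{g+1}$, and hence $a_2$ modulo $2^g$.
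So there are at most $2^{g-1}$ choices for the classes of $a_1$ and $a_2$ together.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a) and (b)]
Here $\pi=2$ and the modulus is $2^e$.
By Corollary~\ref{cor:div}, there is one choice for $a_k$ when $k>e$.
When $3\leqslant k\leqslant e$, there are at most $2^{e-k}$ choices if $n+k$ is odd, and at most $2^{e-k+1}$ otherwise.
By Remark~\ref{rem:top}, there is just one class for $e=1$, and for $e\geqslant2$ there are at most $2^t$ classes, where
\[
t=e-1+\binom{e-2}{2}+\left|\{k \mid 3\leqslant k\leqslant e \text{ and } n+k \text{ is even}\}\right|.
\]
The last term is $\lfloor e/2\rfloor-1$ for even $n$ and $\lceil e/2\rceil-1$ for odd $n$.
Thus $t$ equals $\lfloor e^2/2\rfloor-e+1$ or $\lceil e^2/2\rceil-e+1$, respectively.
\end{proof}

\begin{proof}[Proof of parts (c) and (d) of Theorems~\ref{thm:main} and \ref{thm:seidel}]
For every prime power $q>2$, Corollary~\ref{cor:div} and Lemma~\ref{lem:real} give $a_k\in\rho^{\lfloor k/2\rfloor}R$.
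Hence the number of choices for $a_3,a_4,\dots$ modulo $\rho^e$ is at most
\begin{equation}
\label{eqn:count}
\prod_{k=3}^{2e-1}p^{e-\lfloor k/2\rfloor}=p^{(e-1)^2}.
\end{equation}
If $p=2$ and $n$ is even then the same two results give $a_k\in\rho^{(k+1)/2}R$ for odd $k$.
This halves $e-1$ of the factors in \eqref{eqn:count}, leaving $2^{(e-1)(e-2)}$.
All four bounds now follow from Remark~\ref{rem:top}.
\end{proof}

\section{Residue graphs and matchings}
\label{sec:matchings}

In this section, we prove Theorem~\ref{thm:quadratic} and part (e) of the main theorems.
Assume that $q$ is a power of $2$ and that, if $q=2$, the matrix $H$ has unit diagonal.
Then the diagonal entries of $Z$ are divisible by $\pi^2$.
Since $\mathbb Z[\zeta]/\pi\mathbb Z[\zeta]$ has two elements, there is a unique $\{0,1\}$-matrix $A$ such that
\[
Z/\pi\equiv A\pmod\pi.
\]
It has zero diagonal, and it is symmetric because conjugation preserves divisibility by $\pi^2$.
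The simple graph $\Gamma$ with adjacency matrix $A$ is the \textbf{residue graph} of $H$, introduced in \cite{GW}.

A \textbf{matching} is a set of pairwise disjoint edges.
Let $m_j$ be the number of matchings of $\Gamma$ with $j$ edges; thus $m_0=1$, and $m_j=0$ if $j$ is not an integer.
Let $m(T)$ be the number of matchings of $\Gamma$ that cover precisely the vertices in $T$.

\begin{lemma}
\label{lem:minors}
For all $T$ and $k$, we have $(\det Z_T)/\pi^{|T|}\equiv m(T)$ and $b_k/\pi^k\equiv m_{k/2}$ modulo $\pi$.
\end{lemma}
\begin{proof}
We have $(\det Z_T)/\pi^{|T|}\equiv\det A_T\pmod \pi$.
In Leibniz's formula for $\det A_T$, a permutation and its inverse give equal terms.
So, modulo $2$, only the self-inverse permutations remain.
Since $A$ has zero diagonal, those with a nonzero term correspond to the matchings counted by $m(T)$.
The second congruence follows by summing over $T$.
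\end{proof}

Let $u_N$ be the number of pairs $(P,M)$, where $P$ is a path in $\Gamma$, $M$ is a matching of $\Gamma$ that covers no vertex of $P$, and $|E(P)|+2|M|=N$.
Define $c_N$ in the same way, with a cycle of even length in place of the path.
Note that $c_N=0$ for odd $N$.

\begin{lemma}
\label{lem:coeffs}
Let $n$ be odd.
Then each $\alpha_k=a_k/\pi^{2\lfloor k/2\rfloor}$ belongs to $\mathbb Z[\zeta]$ and, for all $j\geqslant1$,
\[
\alpha_{2j+1}\equiv m_j\pmod\pi\qquad\text{and}\qquad\alpha_{2j}\equiv m_j+u_{2j-1}\pmod\pi.
\]
\end{lemma}
\begin{proof}
The claims for odd $k$ follow from Corollary~\ref{cor:div} and Lemma~\ref{lem:minors}, since $n-k+1$ is then odd.

For $k=2j$, divide \eqref{eqn:expansion} by $\pi^{2j}$ and reduce modulo $\pi$, using Lemma~\ref{lem:minors}.
The first term gives $m_j$.
The second gives $0$, because $n-2j+1$ is even and $\pi^{2j}$ divides $b_{2j-1}$.
A pair $(P,T)$ in which $P$ has $l$ edges gives
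\[
\pm\frac{\wt(P)}{\pi^{l+1}}\cdot\frac{\det Z_T}{\pi^{|T|}},\qquad\text{where } l+|T|=2j-1.
\]
Both fractions belong to $\mathbb Z[\zeta]$, and the second is congruent to $m(T)$.
If $m(T)\ne0$ then $|T|$ is even, so $l$ is odd.
By Lemma~\ref{lem:conj}, the first fraction is then congruent to the product of the entries of $A$ along $P$, which is $1$ if $P$ lies in $\Gamma$ and $0$ otherwise.
Hence the sum over all $(P,T)$ gives $u_{2j-1}$.
\end{proof}

It remains to express the parity of $u_{2j-1}$ in terms of the numbers $m_i$.

\begin{lemma}
\label{lem:super}
For all $N\geqslant1$, we have
\[
\sum_{i=0}^Nm_im_{N-i}\equiv m_{N/2}+2u_N+2c_N\pmod4.
\]
\end{lemma}
\begin{proof}
The left side counts ordered pairs $(M_1,M_2)$ of matchings with $|M_1|+|M_2|=N$.
Group these pairs according to their intersection $M$ and their symmetric difference $D$.
The edges of $D$ form vertex-disjoint paths and even cycles, none of which meets the matching $M$, and $|D|+2|M|=N$.
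Conversely, any such $(M,D)$ comes from exactly $2^s$ pairs, where $s$ is the number of these paths and cycles.
Indeed, the edges of each one must be assigned alternately to $M_1$ and $M_2$, and this can be done in two ways.
The groups with $s=0$ contribute $m_{N/2}$, those with $s=1$ contribute $2u_N+2c_N$, and the others contribute a multiple of $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Take $N=2j-1$ in Lemma~\ref{lem:super} and divide by $2$ to obtain
\[
m_{2j-1}+\sum_{i=1}^{j-1}m_im_{2j-1-i}\equiv u_{2j-1}\pmod2.
\]
By Lemma~\ref{lem:coeffs}, modulo $\pi$ we may replace each $m_i$ by $\alpha_{2i+1}$, and $u_{2j-1}$ by $\alpha_{2j}+\alpha_{2j+1}$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of part (e) of Theorems~\ref{thm:main} and \ref{thm:seidel}]
Let $k=4j-1$ with $2\leqslant j\leqslant e/2$, so that $k\leqslant2e-1$.
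The classes of $a_1,\dots,a_{k-1}$ modulo $\rho^e$ determine $\alpha_1,\dots,\alpha_{k-1}$ modulo $\pi$.
By Theorem~\ref{thm:quadratic}, they therefore determine $a_k$ modulo $\pi^k$.
By Lemma~\ref{lem:real}, any two values of $a_k$ that are compatible with these classes differ by an element of $\rho^{(k+1)/2}R$.
So the factor indexed by $k$ in \eqref{eqn:count} can be halved.
The number of such $k$ is $\max\{\lfloor e/2\rfloor-1,0\}$, which is at least $\lfloor e/4\rfloor$.
Both bounds now follow from Remark~\ref{rem:top}.
\end{proof}

\begin{remark}
For $e\geqslant2$, the proof allows $\lfloor e/4\rfloor$ to be replaced by $\lfloor e/2\rfloor-1$ in part (e) of both theorems.
This improvement is implicit in \cite{GW}, as one sees by evaluating the product at the end of the proof of part (e) there.
It is strict for $e\geqslant6$, so the equality in part (e) proposed in \cite[Conjecture 1.4]{GW} fails for these $e$.
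\end{remark}

\section{The real Seidel case}
\label{sec:real}

Only parts (a) and (b) of Theorem~\ref{thm:seidel} remain.
In this section, $q=2$ and $H$ has unit diagonal, so that $Z=2A$.
Applying Lemma~\ref{lem:super} with $N$ even yields a companion to Theorem~\ref{thm:quadratic}.

\begin{lemma}
\label{lem:companion}
Let $n$ be odd.
Then, for all $j\geqslant1$,
\[
\alpha_{4j+1}\equiv\frac{\alpha_{2j+1}+n\alpha_{2j+1}^2}{2}+\sum_{i=1}^{j-1}\alpha_{2i+1}\alpha_{4j-2i+1}\pmod2.
\]
\end{lemma}
\begin{proof}
Let $|T|=2j$.
Among the permutations that give a nonzero term of $\det A_T$, group together those that differ only in the directions of their cycles.
These permutations have no fixed points, and a group with $s$ cycles of length at least $3$ contributes $\pm2^s$.
If $s=0$ then the sign is $(-1)^j$, and if $s=1$ then the long cycle has even length.
Summing over $T$ gives
\[
b_{2j}/4^j\equiv(-1)^jm_j+2c_{2j}\pmod4.
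\]

Now take $k=2j+1$ in \eqref{eqn:expansion}, divide by $4^j$, and reduce modulo $4$.
The first term gives $0$, by Lemma~\ref{lem:minors}.
A pair $(P,T)$ gives $\pm2\det A_T\equiv2m(T)$ if $P$ lies in $\Gamma$, and $0$ otherwise, so these pairs give $2u_{2j}$ in total.
Since $n$ is odd, we have $(-1)^j(n-2j)\equiv n\pmod4$.
Therefore, by Lemma~\ref{lem:super},
\[
\alpha_{2j+1}\equiv-n(m_j+2c_{2j}+2u_{2j})\equiv-n\sum_{i=0}^{2j}m_im_{2j-i}\equiv-nm_j^2+2m_{2j}+2\sum_{i=1}^{j-1}m_im_{2j-i}\pmod4.
\]
Modulo $4$, the last expression depends only on the parities of the $m_i$.
By Lemma~\ref{lem:coeffs}, we may replace each $m_i$ in it by $\alpha_{2i+1}$, and the result follows on rearranging and dividing by $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seidel} (a) and (b)]
By Remark~\ref{rem:top} and Corollary~\ref{cor:div}, only the coefficients $a_k$ with $3\leqslant k\leqslant e$ can vary modulo $2^e$.
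For $e\leqslant2$ there is thus just one class, and both bounds hold.
Let $e\geqslant3$.
For even $k$, Lemma~\ref{lem:minors} shows that $2^k$ divides $b_{k-1}$, and so $2^k$ divides $a_k$ by Corollary~\ref{cor:div}.

If $n$ is even then, by Corollary~\ref{cor:div}, $2^k$ also divides $a_k$ for odd $k$.
Hence there are at most $\prod_{k=3}^e2^{e-k}=2^{(e-2)(e-3)/2}$ classes.

Suppose that $n$ is odd, and let $k$ be odd with $5\leqslant k\leqslant e$.
For $i<k$, the class of $a_i$ modulo $2^e$ determines $\alpha_i$ modulo $2$, and even modulo $4$ if $i$ is odd.
By Theorem~\ref{thm:quadratic} when $k\equiv3\pmod4$, and by Lemma~\ref{lem:companion} when $k\equiv1\pmod4$, these classes determine $a_k$ modulo $2^k$.
So again there are at most $2^{e-k}$ choices for $a_k$ whenever $4\leqslant k\leqslant e$, while there are at most $2^{e-2}$ choices for $a_3$.
This gives at most $2^{(e-2)(e-3)/2+1}=2^{(e^2-5e+8)/2}$ classes.
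\end{proof}

\end{document}
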